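\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PMap}{PMap}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\AQ}{\Aut(\Q,<)}

\title{The smallest and the largest big mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a group embeds in the mapping class group of every infinite-type surface if and only if it embeds in $\AQ$. These groups are also exactly the subgroups of $\Map(S)$ for each infinite-type surface $S$ with nonempty boundary. In particular, every nontrivial mapping class group of a surface with nonempty boundary embeds in every big mapping class group, in continuum many non-conjugate ways. At the other extreme, $\Map(S)$ contains all mapping class groups if and only if $S$ has infinite genus, empty boundary, and self-similar end space. As an application, we prove a necessary and sufficient form of the combination theorem of Abbott, Hoganson, Loving, Patel, and Skipper, with no indicability hypothesis. Our main tool, which takes the place of shift maps, is an action of $\AQ$ on a half-plane that permutes a locally finite family of disks.
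\end{abstract}

\maketitle

\section{Introduction}

Which groups occur as subgroups of the mapping class group $\Map(S)$ of an infinite-type surface $S$? Isometries provide one source of examples: every countable group acts faithfully by isometries on the Loch Ness Monster surface \cite{APV21,KS}, by constructions related to one of Allcock \cite{All}. Covering spaces provide a second, which Aramayona, Leininger, and McLeay \cite{ALM} use to produce non-geometric embeddings between certain big mapping class groups. Shift maps provide a third, used by Lanier and Loving \cite{LL} and developed by Abbott, Hoganson, Loving, Patel, and Skipper \cite{AHLPS}. Each method has a limited range. Isometry groups are countable, and the covering construction uses a distinguished puncture. The main theorems of \cite{AHLPS} require \emph{indicable} groups, that is, groups that surject onto $\Z$, and target surfaces adapted to those groups.

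The closest result to a complete answer that we know is due to Calegari and Chen \cite[Theorem 5.1]{CC}: a countable group embeds in the mapping class group of the plane minus a Cantor set if and only if it is circularly orderable. Our first theorem concerns all infinite-type surfaces and groups of any cardinality. Throughout, surfaces have compact boundary, an \emph{embedding} of groups is an injective homomorphism, and a \emph{topological embedding} is one that is a homeomorphism onto its image. The group $\AQ$ of increasing bijections of $\Q$ carries the topology of pointwise convergence on the discrete set $\Q$.

\begin{theorem}\label{thm:least}
For every infinite-type surface $S$, the group $\AQ$ embeds topologically in $\Map(S)$. If $\partial S\neq\emptyset$, then a group embeds in $\Map(S)$ if and only if it embeds in $\AQ$.

Consequently, the groups that embed in every big mapping class group are exactly the subgroups of $\AQ$. The countable ones are exactly the countable left-orderable groups.
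\end{theorem}

The obstruction is the Nielsen--Thurston ordering, which is known to make $\Map(S)$ left-orderable when $\partial S\ne\emptyset$ \cite{SW,Cal,FHT,KSS}. The new part is that there is no other obstruction. Like Calegari and Chen, we cone off an action on a Cantor set. We then absorb the entire Cantor set into a single end, so that the construction fits into any infinite-type surface. It also leaves a great deal of freedom.

\begin{theorem}\label{thm:many}
Let $G$ be a nontrivial subgroup of $\AQ$, or of $\Map(\Pi)$ for a surface $\Pi$ with nonempty boundary. For every infinite-type surface $S$, there are $2^{\aleph_0}$ embeddings of $G$ in $\Map(S)$ whose images are pairwise non-conjugate and have the following properties.
\begin{enumerate}
\item No nontrivial element is compactly supported, or is an isometry of a hyperbolic metric.
\item If $S$ has infinitely many ends, then each image meets $\PMap(S)$, and hence $\overline{\Map_c(S)}$, trivially.
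\item If $S$ has at least two nonplanar ends and $G$ is indicable, then no image lies in $\overline{\Map_c(S)}$.
\end{enumerate}
\end{theorem}

For $G=\Map(\Pi)$, property (1), applied to a Dehn twist, shows that these embeddings are not induced by embeddings of surfaces. In \cite[Theorems 1.1 and 5.2]{AHLPS}, countably many non-conjugate embeddings are obtained when $G$ is indicable, $\Pi$ is a ``distinguished'' surface, and $S$ belongs to a class of surfaces containing infinitely many copies of $\Pi$. Theorem~\ref{thm:many} needs none of these three hypotheses to produce embeddings, and its count is optimal for countable $G$.

By Theorem~\ref{thm:least}, the big mapping class groups of surfaces with nonempty boundary all embed in one another, and they are the smallest big mapping class groups. There are also largest ones, and we can list them. Call $S$ \emph{universal} if the mapping class group of every surface embeds in $\Map(S)$.

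\begin{theorem}\label{thm:universal}
A surface $S$ is universal if and only if it has infinite genus, empty boundary, and self-similar end space. In that case, a second countable topological group embeds topologically in $\Map(S)$ if and only if it has an open subgroup that embeds topologically in $\AQ$. Every mapping class group has such a subgroup.
\end{theorem}

For example, the Loch Ness Monster and the blooming Cantor tree are universal, and the ladder surface is not. No continuity is assumed in the definition of universality. The theorem extends the realization of countable groups in \cite{APV21,KS}, where the open subgroup is trivial. It also turns the known topological obstruction to embedding, namely torsion near the identity \cite{ACCL}, into a characterization.

Our last result is a combination theorem. Following \cite{AHLPS}, the \emph{$\star$-product} of groups $G_i$ with subgroups $H_i$ is
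\[
(G_1,H_1)\star\cdots\star(G_n,H_n)=(G_1*\cdots*G_n)/\langle\!\langle [G_i,H_j]:i\neq j\rangle\!\rangle .
\]
Theorem 1.2 of \cite{AHLPS} treats the case where $G_i\le\Map(S_i)$, each $S_i$ has one boundary component, and $H_i$ is the kernel of a surjection $G_i\to\Z$. It embeds the $\star$-product in the mapping class group of a surface built from the $S_i$. We allow arbitrary subgroups $H_i$, normal or not, and find the exact condition.

\begin{theorem}\label{thm:star}
Let $n\geq2$, let $H_i$ be a proper subgroup of $G_i$ for $1\le i\le n$, and let $P$ be their $\star$-product.
\begin{enumerate}
\item Suppose that $G_i\leq\Map(S_i)$ and that $H_i$ is closed in $G_i$ for each $i$. Then $P$ embeds in $\Map(S)$ for every universal $S$. If every $S_i$ has nonempty boundary, then $P$ embeds in $\AQ$, and hence in every big mapping class group.
\item Under any embedding of $P$ in any mapping class group, each $H_i$ is closed in $G_i$.
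\end{enumerate}
Thus, if $S$ is universal, or is of infinite type with nonempty boundary, then $P$ embeds in $\Map(S)$ if and only if each $G_i$ has an embedding in $\Map(S)$ under which $H_i$ is closed in $G_i$.
\end{theorem}

In particular, the groups in \cite[Theorem 1.2]{AHLPS} embed in \emph{every} big mapping class group (Corollary~\ref{cor:star}). We do not classify the subgroups of $\Map(S)$ when $S$ has empty boundary and is not universal.

\subsection*{Outline}
Section~\ref{sec:prelim} collects background on ends, mapping class groups, and orders. Section~\ref{sec:construction} constructs the action on a half-plane and proves Theorems~\ref{thm:least} and~\ref{thm:many}. Section~\ref{sec:universal} proves Theorem~\ref{thm:universal}. Section~\ref{sec:star} proves Theorem~\ref{thm:star} and gives applications.

\section{Preliminaries}\label{sec:prelim}

Surfaces are connected, oriented, and second countable. Only the half-planes and strips that we use as building blocks have noncompact boundary. A surface is \emph{one-holed} if its boundary is one circle. A \emph{curve} is the isotopy class of an essential, non-peripheral simple closed curve. Curves $c$ and $d$ \emph{cross} if their geometric intersection number $i(c,d)$ is positive.

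\subsection{Ends of surfaces}
The space of ends $E(S)$ is compact, metrizable, and totally disconnected, and the nonplanar ends form a closed subset $E^g(S)$. A surface is determined by its genus, its number of boundary components, and the pair $(E(S),E^g(S))$, and every such pair of spaces occurs \cite{Ric}. Homeomorphisms between sets of ends, and \emph{copies} of such sets, are always required to preserve which ends are planar.

Let $(B_i)$ be a locally finite family of disjoint closed disks in the interior of $S$. To \emph{insert} one-holed surfaces $\Pi_i$ is to replace each $B_i$ by $\Pi_i$. The new end space is the union of $E(S)$ and the clopen sets $E(\Pi_i)$. A sequence of nonempty sets $E(\Pi_i)$ converges to $x\in E(S)$ exactly when the corresponding disks do. A planar end $x$ becomes nonplanar exactly when inserted surfaces of positive genus accumulate at $x$. We write $\Pi^{(n)}$ for the boundary connected sum of $n\ge1$ copies of $\Pi$.

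\begin{lemma}\label{lem:absorb}
Every infinite-type surface $S$ satisfies one of the following.
\begin{enumerate}
\item[(A)] There are an end $x$ and a surface $\Pi$ such that inserting any surfaces $\Pi^{(n_i)}$ at disks converging to $x$ does not change the homeomorphism type of $S$. Here $\Pi$ is a one-holed torus if $E(S)$ is finite, and is a once-punctured disk or a one-holed Loch Ness Monster otherwise.
\item[(B)] $E(S)$ contains a clopen Cantor set $Z$ whose points are all planar or all nonplanar.
\end{enumerate}
\end{lemma}

\begin{proof}
If $E(S)$ is finite, then $S$ has a nonplanar end $x$, and (A) holds. If there are infinitely many isolated ends, then some sequence of them, all planar or all nonplanar, converges to an end $x$. Adding a second such sequence changes neither the end space nor the genus, so (A) holds. Otherwise, the non-isolated ends form a clopen Cantor set, and (B) holds because the set of planar ends is open.
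\end{proof}

\begin{definition}[\cite{MR}]
A nonempty end space $E$ is \emph{self-similar} if, in every finite clopen partition of $E$, some piece contains a clopen copy of $E$.
\end{definition}

Call a clopen set $N\subset E$ \emph{large} if it contains two disjoint clopen copies of $E\setminus N$. A clopen superset of a large set is large. The next lemma is a variant of the equivalence between self-similarity and radial symmetry in \cite{APV21}.

\begin{lemma}\label{lem:selfsimilar}
The following are equivalent for a nonempty end space $E$.
\begin{enumerate}
\item $E$ is self-similar.
\item Every finite clopen partition of $E$ has a large piece.
\item There is $x\in E$ such that $N\setminus\{x\}\cong(E\setminus\{x\})\times\N$ for every clopen neighborhood $N$ of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $N$ contains a clopen copy of $E$, then it contains disjoint clopen copies of $E\setminus N$ and of $N$. The latter contains a second copy of $E\setminus N$. Thus (1) implies (2).

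Assume (2). There is a point $x$ all of whose clopen neighborhoods are large, since otherwise compactness would give a finite partition with no large piece. Put $Z=E\setminus\{x\}$. If $A\subset Z$ is compact and open, then every clopen neighborhood of $x$ that misses $A$ contains two disjoint clopen copies of $A$, and one of them misses $x$. Partition $Z$ into countably many compact open sets $A_i$. Given $N$, we can inductively choose disjoint clopen copies $A_{i,j}\subset N\setminus\{x\}$ of $A_i$, for $j\in\N$, that accumulate only at $x$. Hence $N\setminus\{x\}\cong(Z\times\N)\sqcup R$, where $R$ is clopen in $Z$. Since $Z\times\N$ contains $R\times\N$ as a clopen subset, $(Z\times\N)\sqcup R\cong Z\times\N$. This proves (3).

Under (3), we have $N\setminus\{x\}\cong E\setminus\{x\}$, and hence $N\cong E$, for every clopen neighborhood $N$ of $x$. This gives (1).
\end{proof}

\subsection{Mapping class groups}
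The group $\Map(S)$ consists of the isotopy classes of orientation-preserving homeomorphisms, where homeomorphisms and isotopies fix $\partial S$ pointwise. Its subgroups $\PMap(S)$ and $\Map_c(S)$ consist of the classes that fix every end and of those with compact support, respectively. For a compact subsurface $K$, let $U_K$ be the subgroup of classes with a representative that is the identity on $K$. The group $\Map(S)$ is Polish, and the $U_K$ form a neighborhood basis of the identity; see \cite{AV,MR}.

\begin{remark}\label{rem:top}
Stabilizers of curves are open in $\Map(S)$. Suppose that a Hausdorff group $G$ acts continuously on $S$, and that every neighborhood of $1$ in $G$ contains the pointwise stabilizer of a finite set of curves. Then $G\to\Map(S)$ is a topological embedding.
\end{remark}

We will use the following two theorems. Let $S_C$ be the sphere minus a Cantor set.

\begin{theorem}[Afton--Calegari--Chen--Lyman {\cite[Theorem 2]{ACCL}}]\label{thm:nielsen}
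If $S$ has infinite type and empty boundary, then every finite subgroup of $\Map(S)$ is realized by a group of isometries of a hyperbolic metric on $S$.
\end{theorem}

\begin{theorem}[Mann \cite{Mann}]\label{thm:mann}
Every homomorphism from $\Map(S_C)$ to a separable topological group is continuous.
\end{theorem}

Mann includes orientation-reversing classes. The statement passes to the index-two subgroup by inducing a homomorphism to $G$ up to a homomorphism to $G\wr\Z/2$.

\subsection{Ordered sets}
An \emph{ordered $G$-set} is a countable $G$-set with an invariant linear order. If $Y$ is a nonempty countable linear order, then $Y\times\Q$ with the lexicographic order is isomorphic to $\Q$. So $\Aut(Y,<)$ embeds topologically in $\AQ$. Concatenating orders shows the same for finite products of copies of $\AQ$. A countable left-orderable group embeds discretely in $\AQ$ through its action on itself. Conversely, $\AQ$ is left-orderable \cite{CR}.

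A countable set acted on by a topological group $G$ is \emph{basic} if its point stabilizers are open and form a neighborhood basis of $1$. Every subgroup of $\AQ$ has a basic ordered set, namely the finite tuples of rationals, ordered first by length and then lexicographically.

Part (1) of the next proposition is the usual ordering argument \cite{SW,Cal,FHT,KSS}, with the topology taken into account.

\begin{proposition}\label{prop:order}
Let $S$ be a surface.
\begin{enumerate}
\item If $\partial S\neq\emptyset$, then $\Map(S)$ embeds topologically in $\AQ$.
\item In all cases, some open subgroup of $\Map(S)$ embeds topologically in $\AQ$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Mark one point on each boundary component, and let $p$ be one of these points. Let $Y$ be the set of lifts of the marked points to the universal cover $\widetilde S$, and fix a lift $\tilde p$. Thus $Y$ is the countable set of homotopy classes of paths from $p$ to marked points. The surface $\widetilde S$ is a closed disk with a closed subset of its boundary removed. So $Y$ has a cyclic order, which every orientation-preserving homeomorphism of $\widetilde S$ respects. Taking lifts that fix $\tilde p$ makes $Y$ an ordered $\Map(S)$-set with least element $\tilde p$. Point stabilizers are open, because paths are compact.

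Conversely, let $K\supset\partial S$ be a compact connected subsurface. Choose finitely many disjoint arcs with endpoints on $\partial S$ that cut $K$ into disks and collars of the components of $\partial K\setminus\partial S$. By the Alexander method \cite[Section 2.3]{FM}, a class that fixes these arcs up to homotopy relative to their endpoints lies in $U_K$. Each arc is homotopic to a concatenation of paths in $\partial S$, elements of $Y$, and their inverses. Hence $U_K$ contains the pointwise stabilizer of a finite subset of $Y$, and $\Map(S)\to\Aut(Y,<)$ is a topological embedding.

(2) If $S$ has finite type, then the trivial subgroup is open. By (1), we may assume that $S$ has infinite type and empty boundary. Choose a compact connected subsurface $K$ with nonabelian fundamental group whose complementary components have noncompact closures $S_1,\dots,S_k$. All of these subsurfaces are $\pi_1$-injective. Extension by the identity is a continuous surjection $\prod_j\Map(S_j)\to U_K$.

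To see that it is injective, suppose that $f$ is the identity on $K$ and is isotopic to the identity in $S$. The track of any point of $K$ under the isotopy commutes with $\pi_1(K)$. It is therefore trivial in the free group $\pi_1(S)$. So $f$ fixes the homotopy class of every path with endpoints in $K$, and the proof of (1) shows that each $f|_{S_j}$ is trivial in $\Map(S_j)$. By the open mapping theorem for Polish groups, $U_K$ is topologically isomorphic to $\prod_j\Map(S_j)$. Now apply (1).
\end{proof}

\section{Surfaces from ordered sets and non-conjugate embeddings}\label{sec:construction}

A shift map permutes a locally finite family of subsurfaces indexed by $\Z$. In this section, we replace $\Z$ by $\Q$ while keeping the family locally finite. We then vary the construction to obtain non-conjugate embeddings.

\subsection{A construction of surfaces}
Let $C\subset[0,1]\times\{0\}$ be the middle-thirds Cantor set. Index its complementary intervals in $[0,1]$, in order, as $J_q$ for $q\in\Q$. Let $T$ be the closed triangle with base $[0,1]\times\{0\}$ and apex $o=(\frac12,-1)$. The \emph{lobe} $L_q$ is the union of $J_q$ and the open upper half-disk with diameter $J_q$. Put
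\[
\HH=(T\setminus C)\cup\bigcup_{q\in\Q}L_q .
\]
The closure of $\HH$ in the plane is a closed Jordan domain. We obtain $\HH$ from it by deleting a closed boundary arc, namely the union of $C$ and the semicircles. Thus $\HH$ is homeomorphic to a closed half-plane. The lobes are closed in $\HH$. They form a locally finite family in $\HH$, because they accumulate only on $C$.

Any two lobes differ by a unique map $z\mapsto\alpha z+\beta$ with $\alpha>0$ and $\beta$ real. Choose a parametrized round closed disk in the interior of one lobe, and transport it by these maps to a disk $B_q\subset L_q$ for every $q$.

\begin{lemma}\label{lem:halfplane}
The group $\AQ$ acts continuously on $\HH$ by homeomorphisms that fix $\partial\HH$ pointwise. Each $g$ maps $B_q$ to $B_{gq}$, respecting the parametrizations.
\end{lemma}

\begin{proof}
Since the $J_q$ are dense, there is a unique increasing homeomorphism $\bar g$ of $[0,1]$ that maps each $J_q$ affinely onto $J_{gq}$. Let $g$ act on $T$ by
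\[
(1-t)o+tz\longmapsto(1-t)o+t\bar g(z),\qquad z\in[0,1]\times\{0\},\quad t\in[0,1],
\]
and on $L_q$ by the map $L_q\to L_{gq}$ described above. These maps agree on the $J_q$. By local finiteness they define a homeomorphism of $\HH$, and they are compatible with composition.

If $g$ fixes a large finite subset of $\Q$ pointwise, then it is the identity on the corresponding lobes and is uniformly close to the identity on $T$. Compact subsets of $\HH$ meet only finitely many lobes, so the action is continuous.
\end{proof}

Let $G\le\AQ$, let $Y\subset\Q$ be $G$-invariant, and let $\Pi$ be one-holed. We write $\HH(Y,\Pi)$ for the result of inserting a copy $\Pi_y$ of $\Pi$ at $B_y$ for each $y\in Y$. Then $G$ acts continuously on $\HH(Y,\Pi)$, with $g$ taking $\Pi_y$ identically to $\Pi_{gy}$.

\begin{proof}[Proof of Theorem~\ref{thm:least}]
In case (A) of Lemma~\ref{lem:absorb}, take the given end $x$ and put $\Pi'=\Pi^{(2)}$. In case (B), take $x\in Z$ and let $\Pi'$ be a one-holed surface with end space $Z$, of genus zero if $Z$ is planar. A regular neighborhood of a properly embedded ray that tends to $x$ is a closed half-plane. Replace it by $\HH(\Q,\Pi')$. In both cases the genus and the end space are unchanged, so the new surface is homeomorphic to $S$.

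Extend the action of $\AQ$ by the identity. The curves $\partial\Pi'_q$ are distinct and are permuted as the points of $\Q$ are. By Remark~\ref{rem:top}, we obtain a topological embedding in $\Map(S)$. The remaining assertions follow from Proposition~\ref{prop:order}(1).
\end{proof}

\subsection{Non-conjugate embeddings}
We use a different conjugacy invariant in each case of Lemma~\ref{lem:absorb}. In case (B) it comes from the fixed ends, and in case (A) from the fixed curves.

\begin{proof}[Proof of Theorem~\ref{thm:many}]
By Proposition~\ref{prop:order}, we may assume $G\le\AQ$. Let $Y\subset\Q$ be the union of the nontrivial orbits of $G$. The action on $Y$ is faithful, and no orbit in $Y$ has a largest element.

\smallskip
\emph{Case (B).} Let $\Delta$ be a one-holed surface with end space $Z$, of genus zero if $Z$ is planar. In a once-punctured disk, replace a half-plane that tends to the puncture by $\HH(Y,\Delta)$. The result is homeomorphic to $\Delta$. So $G$ acts on $\Delta$, trivially on the boundary, with exactly one fixed end.

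Given a nonempty closed set $A\subset Z$, choose a locally finite family of disjoint disks in $S$ whose set of accumulation points in $E(S)$ is $A$. Insert this $G$-surface $\Delta$ at each disk, and let $G$ act trivially elsewhere. The new surface is homeomorphic to $S$. The frontier of the set of $G$-fixed ends consists of $A$ and one point from each inserted surface. The non-isolated points of this frontier are exactly the points of $A$. So the conjugacy class of the image of $G$ determines $A$ up to homeomorphism. There are $2^{\aleph_0}$ homeomorphism types of closed subsets of a Cantor set \cite{Rei}.

\smallskip
\emph{Case (A).} Fix a nonempty set $I\subset\{2,3,\dots\}$. Let $j=(O,n)$ range over the pairs in which $O\subset Y$ is an orbit and $n\in I$. Inside a half-plane that tends to $x$, choose a locally finite family of disjoint half-planes indexed by these pairs. Divide each into a smaller half-plane and a strip along its boundary. Replace the smaller half-plane by $W_j=\HH(O,\Pi^{(n)})$. Insert a bi-infinite row of copies of $\Pi$ along the strip, and call the result a \emph{guard}. Let $G$ act on each $W_j$, and trivially elsewhere.

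If $S$ has finitely many ends and the hypotheses of (3) hold, we make one addition. Choose a proper strip, disjoint from the half-planes, from $x$ to another nonplanar end $x'$. Divide it into three parallel strips, and insert a bi-infinite row of one-holed tori along each. The outer two are guards, and the middle one is called $W_0$. As in \cite{AHLPS}, fix a surjection $f\colon G\to\Z$ and let $g$ act on $W_0$ by $h^{f(g)}$, where $h$ is the handle shift.

In either event the new surface is homeomorphic to $S$. Let $\Gamma\le\Map(S)$ be the image of $G$. Call a curve \emph{mobile} if it is not fixed by $\Gamma$ and crosses no curve that is fixed by $\Gamma$. We claim that \emph{a curve is mobile if and only if it can be isotoped into some $W_j$.}

Let $d$ be a curve in $W_j$, and let $c$ be any curve. We first find $g\in G$ with $i(c,gd)=0$. For $j=0$, take $f(g)$ large. For $j=(O,n)$, the curve $d$ is homotopic into the union of $T\setminus C$ and the lobes indexed by a finite set $O_0\subset O$, where each lobe includes its inserted surface. Let $s\in C$ be the supremum of $\bigcup_{y\in O}J_y$. A representative of $c$ is compact, so it misses the part of $W_j$ corresponding to a small round disk $D$ about $s$. Since $G$ is transitive on $O$, some $g$ moves $\min O_0$ so far to the right that all lobes indexed by $gO_0$ lie in $D$. Both $T\setminus C$ and $D\cap(T\setminus C)$ are simply connected, so $gd$ is homotopic into the part of $W_j$ corresponding to $D$. Thus $i(c,gd)=0$.

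If $c$ is fixed by $\Gamma$, it follows that $i(c,d)=0$. If we instead choose $c$ to cross $d$, it follows that $d$ is not fixed. So $d$ is mobile.

Conversely, let $d$ be mobile, and isotope it so that it forms no bigons with the boundary lines of the guards. Since $d$ is not fixed, it meets some $W_j$. If it is not contained in $W_j$, then it meets a guard in a nonempty finite union of essential arcs. Let $c$ be the boundary of a long rectangle in that guard, whose long sides run close to the boundary lines, and which includes an inserted surface beyond these arcs at each end. Then $c$ meets $d$ and forms no bigon with it. So $d$ crosses the fixed curve $c$, a contradiction. The claim follows.

Form the graph of mobile curves, with an edge between curves that cross. Any two curves in $W_j$ are crossed by a third curve in $W_j$, so the components of this graph correspond to the $W_j$. The curves in the component indexed by $j=(O,n)$ span the subspace
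\[
V_j=H_1(W_j;\Q)\cong\Q[O]\otimes H_1(\Pi^{(n)};\Q)
\]
of $H_1(S;\Q)$. Here $H_1(W_j;\Q)$ injects because $W_j$ is attached along a line. If $\Pi$ is a one-holed torus, then the space of $\Gamma$-coinvariants of $V_j$ has dimension $2n$. For the other two choices of $\Pi$, the radical of the intersection form on $H_1(\Pi^{(n)};\Q)$ has dimension $n$. So the $\Gamma$-coinvariants of the radical of $V_j$ have dimension $n$. The piece $W_0$, if present, gives the value $n=1$. Hence the conjugacy class of $\Gamma$ determines $I$, and there are $2^{\aleph_0}$ choices of $I$.

\smallskip
\emph{The three properties.} In both cases, every $g\neq1$ moves infinitely many points of $Y$. It therefore moves infinitely many boundary curves of inserted surfaces, and these curves leave every compact set. So its mapping class is nontrivial and is not compactly supported. Also, $G$ acts trivially on a $\pi_1$-injective subsurface with nonabelian fundamental group. An isometry representing $g$ would have a lift commuting with a nonelementary Fuchsian group, and so would be trivial. This proves (1).

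If $E(S)$ is infinite, then the inserted surfaces are noncompact, so every $g\neq1$ moves an end. This proves (2), and also (3) for such $S$. In the remaining case of (3), take a curve $\gamma$ that cuts off a small neighborhood of $x'$ and runs once across $W_0$. If $f(g)=1$, then $g\gamma=h\gamma$ and $\gamma$ cobound a compact subsurface of genus one. Counting genus on one side of $\gamma$ shows that no compactly supported class takes $\gamma$ to $h\gamma$, as in \cite[Proposition 6.3]{PV}. Hence $g\notin\overline{\Map_c(S)}$.
\end{proof}

\begin{remark}
These embeddings all come from actions by homeomorphisms, and those constructed without $W_0$ are topological. Some hypothesis on $G$ is needed in (3). Indeed, if $E(S)$ is finite, then $\Map(S)/\overline{\Map_c(S)}$ is virtually abelian \cite{APV20}, so every infinite simple subgroup lies in $\overline{\Map_c(S)}$.
\end{remark}

\section{Universal surfaces}\label{sec:universal}

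In this section, we first realize groups on self-similar surfaces of infinite genus, and then show that no other surface is universal.

\subsection{Surfaces from graphs}
As in \cite{All,AHLPS}, we assemble a surface along a graph. Our vertices may have infinite valence and uncountable stabilizers. Lemma~\ref{lem:halfplane} supplies vertex surfaces on which these stabilizers can act.

\begin{theorem}\label{thm:realize}
Let $G$ be a second countable topological group with an open subgroup $U$ that embeds topologically in $\AQ$. Let $S$ have infinite genus, empty boundary, and self-similar end space. Then $G$ has a continuous action on $S$ that induces a topological embedding $G\to\Map(S)$.
\end{theorem}

\begin{proof}
\emph{Step 1: a graph with ordered half-edges.}
Let $Y$ be a basic ordered $U$-set. Let $V=G/U$, which is countable, and let $v_0=U$. The induced $G$-set $X=G\times_UY$ is a disjoint union of linearly ordered fibers $X_v$ for $v\in V$, and each $g\colon X_v\to X_{gv}$ is increasing. For each $v$, the stabilizers of the points of $X_v$ form a neighborhood basis of $1$ in $G$.

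For every $w\in V\setminus\{v_0\}$, choose $a_w\in X_{v_0}$ and $b_w\in X_w$ whose stabilizers both lie in the open subgroup $\Stab(v_0)\cap\Stab(w)$. Form the directed graph with vertex set $V$ whose edges are the triples $(w,ga_w,gb_w)$ for $g\in G$. Such an edge runs from $gv_0$ to $gw$. The graph is countable and connected. The group $G$ acts on it with open stabilizers and preserves the labels $w$.

Order the edges $(w,a,b)$ leaving a vertex $v$ as follows. First compare the labels $w$, using a fixed enumeration of $V$. Then compare the points $a\in X_v$, and finally the points $b$. The last comparison makes sense: if $(w,a,b)$ and $(w,a,b')$ are edges, then $b'=gb$ for some $g\in\Stab(a)$, and $\Stab(a)$ preserves the fiber containing $b$. Order the edges entering $v$ in the same way, with the roles of $a$ and $b$ exchanged, and place them after the edges leaving $v$. The action of $G$ respects these orders.

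\smallskip
\emph{Step 2: vertex surfaces.}
Let $x\in E(S)$ be given by Lemma~\ref{lem:selfsimilar}(3), and put $Z=E(S)\setminus\{x\}$. The end $x$ is nonplanar, because $S$ has a nonplanar end and copies of every point of $Z$ accumulate at $x$. Partition $Z$ into nonempty compact open sets $Z_i$, indexed by a possibly empty set $I$ of positive integers. Let $\Pi_i$ be a one-holed surface with end space $Z_i$, and let $\Pi_0$ be a one-holed torus.

For $v\in V$, let $R_v$ be the ordered set consisting of the half-edges at $v$, followed by the lexicographically ordered set $(I\cup\{0\})\times X_v$. Choose an order isomorphism $\theta_v\colon R_v\times\Q\to\Q$. Let $P_v$ be a copy of the interior of $\HH$, with its disks indexed by $R_v\times\Q$ through $\theta_v$. Each $g\in G$ gives an order isomorphism $R_v\times\Q\to R_{gv}\times\Q$ that is trivial on the second coordinate. Let $g$ map $P_v$ to $P_{gv}$ by the homeomorphism that Lemma~\ref{lem:halfplane} assigns to $\theta_{gv}\,g\,\theta_v^{-1}$. This defines an action on $\bigsqcup_vP_v$. It is continuous, because $\Stab(v)$ is open and acts on $R_v$ with open stabilizers.

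\smallskip
\emph{Step 3: gluing.}
For each edge, with half-edges $e^-$ and $e^+$, and for each $q\in\Q$, remove the interiors of the disks indexed by $(e^-,q)$ and $(e^+,q)$. Identify their parametrized boundaries by one fixed reflection. We obtain a connected oriented surface $S'$ without boundary, on which $G$ acts.

The surface $S'$ has one end. To see this, let $K\subset S'$ be compact. It meets only finitely many of the perforated planes, and each perforated plane is one-ended. Planes at adjacent vertices share infinitely many circles, and these circles leave every compact set. So the unbounded parts of all the planes lie in a single component of $S'\setminus K$, whose complement is compact.

Finally, insert $\Pi_i$ at each disk indexed by $((i,a),q)$ with $a\in X$ and $q\in\Q$. The action extends. The resulting surface has infinite genus, and its end space is the one-point compactification of $Z\times\N$ by a nonplanar end. By Lemma~\ref{lem:selfsimilar}(3), it is homeomorphic to $S$. The boundary curves of the copies of $\Pi_0$ are distinct, and their stabilizers are the stabilizers of the points of $X$. Remark~\ref{rem:top} completes the proof.
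\end{proof}

\subsection{An obstruction to universality}
We now show that containing the single group $\Map(S_C)$ forces the end space to be self-similar.

\begin{lemma}\label{lem:square}
Let $S$ have infinite type and empty boundary. Let $K\subset S$ be a compact connected $\pi_1$-injective subsurface with nonabelian fundamental group. Let $c$ be an oriented curve that crosses a curve $d\subset K$. If $f\in U_K$ and $f^2(c)=c$, then $f(c)=c$ as oriented curves.
\end{lemma}

\begin{proof}
Give $S$ a complete hyperbolic metric without embedded half-planes. Lifts of homeomorphisms then extend to the circle at infinity \cite{CaCo}. Some lift $\tilde f$ commutes with $\pi_1(K)$, and so fixes the endpoints of the axes of all its hyperbolic elements. Let $\delta\in\pi_1(K)$ represent $d$, and let $\xi$ be an endpoint of a different such axis. Let $J$ be the open arc at infinity that contains $\xi$ and is bounded by the fixed points of $\delta$. Then $\tilde f$ restricts to an increasing homeomorphism of $J$ that fixes $\xi$ and $\delta\xi$.

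Consider the endpoints in $J$ of those lifts of the geodesic $c$ that cross the axis of $\delta$. They form a nonempty finite union of $\langle\delta\rangle$-orbits. So those in the interval $[\xi,\delta\xi]$ form a nonempty finite set. The map $\tilde f^2$ preserves this set, and hence fixes it pointwise. An increasing homeomorphism has no points of period two, so $\tilde f$ also fixes it pointwise.

Thus a lift of $c$ and a lift of $f(c)$ have the same initial point or the same terminal point at infinity. In a discrete group, two axes that share an endpoint coincide. Hence $f(c)=c$.
\end{proof}

\begin{proposition}\label{prop:obstruction}
If $\partial S=\emptyset$ and there is an embedding $\phi\colon\Map(S_C)\to\Map(S)$, then $E(S)$ is self-similar.
\end{proposition}

\begin{proof}
The surface $S$ has infinite type, since $\Map(S_C)$ is uncountable. Fix a finite clopen partition of $E(S)$. Choose a compact connected $\pi_1$-injective subsurface $K$ with $\chi(K)\le-2$ such that the ends of each component of $S\setminus K$ lie in one piece of the partition. By Lemma~\ref{lem:selfsimilar}, it suffices to find a component whose set of ends is large.

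A \emph{Cantor disk} is a closed subsurface of $S_C$ bounded by one curve. Call a finite family of Cantor disks \emph{sparse} if they are disjoint and some end lies outside all of them. By the classification of surfaces, every orientation-preserving homeomorphism between the unions of two sparse families extends to $S_C$.

Every compact subset of $S_C$ lies in a Cantor disk, and $\phi$ is continuous by Theorem~\ref{thm:mann}. So there is a Cantor disk $\Delta$ such that $\phi(a)\in U_K$ whenever $a$ is the identity on $\Delta$. For an orientation-preserving homeomorphism $u$ of $S_C$, put $K_u=\phi(u)K$. The isotopy class of $K_u$ depends only on $u|_\Delta$. Moreover, $\phi(a)\in U_{K_u}$ whenever $a$ is the identity on $u\Delta$.

\smallskip
\emph{Step 1: if $\{u\Delta,u'\Delta\}$ is sparse, then $K_u$ and $K_{u'}$ can be made disjoint.}
By the extension property, it is enough to prove this for one such pair. Choose a group $Q\cong(\Z/2)^2$ of homeomorphisms of $S_C$, conjugate to a group of rotations, and choose $u$, so that the four disks $a\Delta$ with $a\in Q$ and the disk $u\Delta$ form a sparse family.

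Suppose that an oriented curve $c\subset K$ crosses a curve in $K_u$. Given $a\in Q\setminus\{1\}$, choose a homeomorphism $\sigma$ that agrees with $a$ on $\Delta\cup a\Delta$ and is the identity on $u\Delta$. Then $\phi(\sigma)\in U_{K_u}$, while $\phi(\sigma^2)$ and $\phi(\sigma^{-1}a)$ lie in $U_K$ and therefore fix $c$. Lemma~\ref{lem:square} gives $\phi(\sigma)c=c$, and so $\phi(a)c=c$.

By Theorem~\ref{thm:nielsen}, the group $\phi(Q)\cong(\Z/2)^2$ is realized by orientation-preserving isometries, which then preserve the oriented geodesic $c$. Such a group acts faithfully on $c$ by rotations and is therefore cyclic, a contradiction. So no curve in $K$ crosses a curve in $K_u$. Both subsurfaces are filled by their curves, so their convex cores have disjoint interiors in any complete hyperbolic metric on $S$.

\smallskip
\emph{Step 2: finding a large set.}
Choose a sparse family $u_1\Delta,u_2\Delta,u_3\Delta$ with $u_1$ the identity. By Step 1, we can realize the subsurfaces $K_i=K_{u_i}$ disjointly. For $\{i,j,k\}=\{1,2,3\}$, choose $\sigma_i$ that is the identity on $u_i\Delta$ and exchanges $u_j\Delta$ and $u_k\Delta$ by the maps $u_ku_j^{-1}$ and $u_ju_k^{-1}$. Then $\phi(\sigma_i)$ exchanges $K_j$ and $K_k$ up to isotopy. It lies in $U_{K_i}$, so it preserves each component of $S\setminus K_i$. Therefore $K_j$ and $K_k$ lie in the same component $W_i$ of $S\setminus K_i$.

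For $j\neq i$, the set $S\setminus W_j$ is connected, contains $K_j$, and misses $K_i$. So it lies in $W_i$. The clopen sets $E_i$ of ends of $S\setminus W_i$ are thus pairwise disjoint, and $\phi(\sigma_i)$ exchanges $E_j$ and $E_k$. The set of ends of $W_1$ contains the two disjoint copies $E_2$ and $E_3$ of its complement $E_1$. It is therefore large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Suppose that $S$ has infinite genus, empty boundary, and self-similar end space. Theorem~\ref{thm:realize} and Proposition~\ref{prop:order}(2) give both the description of the topological subgroups of $\Map(S)$ and the universality of $S$.

Conversely, let $S$ be universal. Then $\Map(S)$ is uncountable, so $S$ has infinite type. By Theorem~\ref{thm:realize}, every finite group lies in some mapping class group, and hence in $\Map(S)$. Since $\AQ$ is torsion-free, Proposition~\ref{prop:order}(1) shows that $\partial S=\emptyset$. If $S$ had finite genus $g$, then by Theorem~\ref{thm:nielsen} every finite group would act faithfully on its end compactification, the closed surface of genus $g$. Large alternating groups do not act in this way. So the genus is infinite. Finally, $E(S)$ is self-similar by Proposition~\ref{prop:obstruction}.
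\end{proof}

\section{Combination Theorem}\label{sec:star}

The previous sections reduce the combination theorem to constructing a suitable action on a countable set. Fix subgroups $H_i\le G_i$ and let $P$ be their $\star$-product. Put $G=\prod_iG_i$ and $H=\prod_iH_i$. The natural map $\pi\colon P\to G$ shows that each $G_i$ embeds in $P$. The group $P$ is an instance of the graph products of pairs of Januszkiewicz and \'Swi\k{a}tkowski \cite{JS}, and the action below is modeled on the description of such products as groups of lifts to a universal cover.

Say that a $G_i$-set $Y_i$ \emph{separates} $H_i$ if the following holds: given finitely many pairs $(a,b)$ of elements of $G_i$ with $H_ia\neq H_ib$, there is one point $y\in Y_i$ with $H_iay\neq H_iby$ for all of these pairs. The left regular action always separates $H_i$.

If $G_i$ is a topological group and $H_i$ is closed, then every basic $G_i$-set separates $H_i$. Indeed, we can choose $y$ with $\Stab(y)$ so small that $b\Stab(y)$ misses the closed set $H_ia$ for each pair.

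Given $G_i$-sets $Y_i$, put $Y=\prod_iY_i$, and write $[y]$ for the $H$-orbit of $y\in Y$. Let $F$ be the free group on the symbols $e_i[y]$, with one symbol for each index $i$ and each orbit $[y]$. For $g\in G_i$, define
\begin{equation}\label{eq:action}
g\cdot(y,u)=\bigl(gy,\;e_i[gy]^{-1}\,e_i[y]\,u\bigr),\qquad (y,u)\in Y\times F .
\end{equation}

\begin{lemma}\label{lem:star}
Formula \eqref{eq:action} defines an action of $P$ on $Y\times F$. It is faithful if each $Y_i$ is faithful and separates $H_i$. Moreover, if $j\neq i$ and $b\in G_j\setminus H_j$, then the elements of $G_i$ that commute with $b$ in $P$ are exactly those of $H_i$.
\end{lemma}

\begin{proof}
The formula defines an action of each $G_i$, because the factors telescope. An element $h\in H_j$ acts by $(y,u)\mapsto(hy,u)$. It commutes with $g\in G_i$ for $i\neq j$, since $[hy]=[y]$ and $[ghy]=[hgy]=[gy]$. So $P$ acts.

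Write $w\in P$ as $g_m\cdots g_1h$, where $h$ is a product of elements of the $H_j$, each $g_k$ lies in some $G_{i_k}$, and $m$ is minimal. Then
\begin{equation}\label{eq:reduced}
i_k\neq i_{k+1}\quad\text{and}\quad g_k\notin H_{i_k}\quad\text{for all }k.
\end{equation}
The second condition holds because a letter from $H_j$ can be moved to the right until it merges with a letter from $G_j$ or with $h$. If $m=0$ and $w\ne1$, then $\pi(w)\neq1$, since the $H_j$ commute with one another. In that case $w$ acts nontrivially on $Y$.

We show that any product satisfying \eqref{eq:reduced} with $m\ge1$ acts nontrivially. For $y\in Y$, put $y_k=g_k\cdots g_1hy$. The second coordinate of $w\cdot(y,1)$ is
\[
\bigl(e_{i_m}[y_m]^{-1}e_{i_m}[y_{m-1}]\bigr)\cdots\bigl(e_{i_1}[y_1]^{-1}e_{i_1}[y_0]\bigr).
\]
This is a nonempty reduced word, provided that $[y_k]\neq[y_{k-1}]$ for every $k$. Let $a_k$ be the $i_k$-th coordinate of $\pi(g_{k-1}\cdots g_1h)$. We have $H_{i_k}g_ka_k\neq H_{i_k}a_k$. For each $i$, choose the $i$-th coordinate of $y$ to separate the pairs $(g_ka_k,a_k)$ with $i_k=i$. Then all the required inequalities hold, and the action is faithful.

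Taking $Y_i=G_i$ shows that every product satisfying \eqref{eq:reduced} with $m\geq1$ is nontrivial in $P$. This applies to $aba^{-1}b^{-1}$ for $a\in G_i\setminus H_i$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Centralizers are closed in a Hausdorff group, so (2) follows from the last assertion of Lemma~\ref{lem:star}.

For (1), note that $G_i$ is second countable and has a neighborhood basis of open subgroups. So it has a basic set $Y_i$, which is faithful and separates $H_i$. By Lemma~\ref{lem:star}, the group $P$ acts faithfully on the countable set $Y\times F$. The action has the form
\[
w\cdot(y,u)=(\pi(w)y,\;c(w,y)u)
\]
for a cocycle $c\colon P\times Y\to F$. Fix a left-invariant order on the free group $F$.

If every $S_i$ has nonempty boundary, then by Proposition~\ref{prop:order}(1) we can take each $Y_i$ to be ordered. The action of $P$ then preserves the lexicographic order on $Y_1\times\cdots\times Y_n\times F$. So $P$ embeds in $\AQ$.

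In general, give $P$ the topology of pointwise convergence on $Y\times F$. This topology is second countable, and $\pi$ is continuous because $Y$ is a basic $G$-set. By Proposition~\ref{prop:order}(2), some open subgroup $U\le G$ has a basic ordered set. For each $y\in Y$, choose a point $z_y$ of that set whose stabilizer fixes $y$. Let $Y'$ be the disjoint union of the ordered sets $Uz_y$, concatenated in any order. Then $Y'$ is an ordered $U$-set, and $r(gz_y)=gy$ defines a $U$-equivariant surjection $r\colon Y'\to Y$.

The open subgroup $P_0=\pi^{-1}(U)$ acts on $Y'\times F$ by
\[
w\cdot(z,u)=(\pi(w)z,\;c(w,r(z))u),
\]
preserving the lexicographic order. The stabilizer of $(z,u)$ is
\[
\pi^{-1}(\Stab_U(z))\cap\Stab_P(r(z),u).
\]
These stabilizers are open. Since $r$ is onto, every point stabilizer for the action on $Y\times F$ contains one of them. So $P_0$ embeds topologically in $\AQ$. By Theorem~\ref{thm:universal}, the group $P$ embeds in $\Map(S)$ for every universal $S$.
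\end{proof}

\subsection{Applications of Theorem~\ref{thm:star}}
The closedness condition can often be arranged by changing the embedding of $G_i$.

\begin{corollary}\label{cor:star}
Let $n\ge2$, and suppose that for each $i$ the proper subgroup $H_i<G_i$ satisfies one of the following.
\begin{enumerate}
\item $G_i$ embeds in the mapping class group of a surface with nonempty boundary, and $H_i$ is the kernel of a homomorphism $f_i\colon G_i\to\AQ$, which need not be continuous.
\item $G_i$ is countable and left-orderable, and $H_i$ is arbitrary.
\end{enumerate}
Then $(G_1,H_1)\star\cdots\star(G_n,H_n)$ embeds in every big mapping class group, in $2^{\aleph_0}$ non-conjugate ways with the properties listed in Theorem~\ref{thm:many}.
\end{corollary}

\begin{proof}
In case (1), regard $G_i$ as a subgroup of $\AQ$, and re-embed it in $\AQ^2\le\AQ$ by $g\mapsto(g,f_i(g))$. In case (2), embed $G_i$ discretely in $\AQ$. Either way, $H_i$ becomes closed in $G_i$. By Theorem~\ref{thm:least}, it remains so in a big mapping class group of a surface with nonempty boundary. Now apply Theorems~\ref{thm:star} and~\ref{thm:many}.
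\end{proof}

When every $f_i$ has image $\Z$, this gives \cite[Theorem 1.2]{AHLPS} for all infinite-type target surfaces.

\begin{example}
Take every $H_i$ to be trivial in Theorem~\ref{thm:star}. If $S$ is universal, or is of infinite type with nonempty boundary, then $\Map(S)*\Map(S)$ embeds in $\Map(S)$.
\end{example}

\begin{example}
The Baumslag--Solitar groups $BS(m,n)$ with $mn\neq0$ are torsion-free one-relator groups, and hence are left-orderable; see \cite{CR}. So they embed in every big mapping class group, and they can be used in Corollary~\ref{cor:star} with any proper subgroup. The groups $BS(1,n)$ with $n>0$ were realized in \cite{AHLPS} on surfaces with a clopen Cantor set of planar ends, and an extension to $BS(m,n)$ was anticipated there.
\end{example}

\begin{example}
Closedness cannot always be arranged. Let $H$ be a countable dense subgroup of $\Map(S_C)$. By Theorem~\ref{thm:mann}, it remains dense in $\Map(S_C)$ under every embedding of $\Map(S_C)$ in a mapping class group. By Theorem~\ref{thm:star}(2), the group $(\Map(S_C),H)\star(\Z,\{0\})$ embeds in no mapping class group.
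\end{example}

\end{document}
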